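# The Euler equations are well-posed in $B^1_{\infty,1}$: a short proof, and what remains of an ill-posedness claim

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Misiołek and Yoneda (arXiv:1405.4933) asserts that the solution map of the 2D Euler equations is discontinuous in $B^1_{\infty,1}$. This is false: Guo, Li and Yin proved that the map is continuous. We give a simpler, self-contained proof of existence, uniqueness and continuity, based on one identity and Taylor's formula. We then show that the map is nowhere locally uniformly continuous. Finally, we prove a corrected, unconditional form of the norm inflation statement from which the false theorem was deduced.

## 1. Introduction

Theorem 1 of [MY] states that the Euler equations
$$\partial_tu+u\cdot\nabla u+\nabla\pi=0,\qquad \operatorname{div}u=0$$
on $\mathbb R^2$ are locally ill-posed in $X=B^1_{\infty,1}$ in the sense of Hadamard. That paper accepts existence and uniqueness from [PP]. Its assertion is that continuous dependence on the data fails.

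**We do not prove this assertion, because it is false.** We give a simpler proof of its negation, and we prove two nearby statements that are true.

One literal reading of the theorem holds for a trivial reason. If the pressure is unrestricted, then $(u,\pi)=(0,0)$ and $(u,\pi)=(te_1,-x_1)$ have the same initial velocity. This well-known non-uniqueness (see [C]) occurs in every space containing the constants, and it is not what [MY] means. We therefore fix the pressure in the usual way and study
$$\partial_tu+\mathbb P\operatorname{div}(u\otimes u)=0,\qquad u(0)=u_0, \tag{E}$$
where $\mathbb P$ is the Leray projection. The $W^{2,p}$ solutions used in [MY] solve (E).

### Previous results

- Pak and Park [PP] proved local existence and uniqueness in $X$, with Lipschitz dependence in the weaker norm of $B^0_{\infty,1}$. Hmidi and Keraani [HK] proved global existence in the plane.
- Guo, Li and Yin [GLY] proved continuous dependence in $X$ and in a range of other Besov spaces. This already contradicts [MY], although the ill-posedness claim has been quoted since, for example in [LYZ]. Theirs is the simplest previous proof we know.
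- Pastrana [P], extending [HM], showed that the solution map is not uniformly continuous on the unit ball of periodic Besov spaces. Nowhere uniform continuity is known in $H^s$ [In, BL2].
- Bourgain and Li [BL1] proved norm inflation for vorticity in $H^1$; see also [EJ]. Shikh Khalil [SK] proved ill-posedness in $B^1_{\infty,q}$ for $1<q<\infty$.

### Results

Let $X_\sigma$ be the space of divergence-free fields in $X$ on $\mathbb R^d$, and let $\mathcal B_R$ be its closed ball of radius $R$ about $0$.

**Theorem A.** *Let $d\ge2$ and $R>0$. There is $T>0$ such that (E) has a unique solution $u\in C([0,T];X_\sigma)$ for each $u_0\in\mathcal B_R$. The map $u_0\mapsto u$ is bounded and continuous from $\mathcal B_R$ to $C([0,T];X_\sigma)$. If $d=2$, this holds for every $T>0$.*

**Theorem B.** *In the setting of Theorem A, let $0<t\le T$. The map $S_t:u_0\mapsto u(t)$, with values in $X$, is not uniformly continuous on any ball of $X_\sigma$ contained in $\mathcal B_R$.*

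In the plane, write $\omega=\partial_1u_2-\partial_2u_1$. To a vorticity $\omega_0\in C_c^\infty(\mathbb R^2)$ we associate the datum $u_0=K*\omega_0$, where $K(x)=(-x_2,x_1)/(2\pi|x|^2)$.

**Theorem C.** *Let $d=2$.*

*(a) For all $M\ge1$ and $\tau>0$ there are $\omega_0\in C_c^\infty$, $t_0\in(0,\tau]$ and $p_0>2$ such that*
$$\|\omega_0\|_{W^{1,p}}<1/M\quad\text{and}\quad\|\omega(t_0)\|_{W^{1,p}}>M\qquad\text{for all }p\in[2,p_0].$$

*(b) For each $p\in(2,\infty)$ there is $C_p$ such that, for all $\omega_0\in C_c^\infty$ and $t\geq0$,*
$$\|\omega(t)\|_{W^{1,p}}\le\|\omega_0\|_{W^{1,p}}\exp\exp\big(C_p\,t\,\|\omega_0\|_{W^{1,p}}\big).$$

Part (a) gives the conclusion of [MY, Theorem 2] without its well-posedness hypothesis, with the data and the exponent depending on $M$, as they do in the proof there. Part (b) shows that the exponent cannot be fixed.

### What is new

The statement of Theorem A is known. Our contribution is its proof. The proof in [GLY] uses Bony's decomposition for a product estimate and two pressure estimates, and it quotes the Besov theory of transport–diffusion equations. It then runs a Bona–Smith argument, which needs solutions with smoothed data, bounds in higher norms, and a difference estimate at top regularity.

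We need none of these. One elementary estimate (Lemma 1) treats transport and pressure together. One resulting inequality (Proposition 3) gives existence, uniqueness and continuity. Unlike [GLY], we treat only the space $X$.

Theorem B is, to our knowledge, new in $X$. Theorem C is essentially known [BL1, KP], and we prove it in full to show exactly where [MY] goes wrong. No result about the Euler equations is quoted in any proof.

Several ideas are borrowed. The identity in Lemma 1 is a form of the Constantin–E–Titi commutator formula [CET], with the Leray projection put into the kernel; related increment formulas for the pressure appear in [Is]. Slowly varying frequency weights come from [T, KT]. The use of Galilean boosts in Theorem B follows [HM, BL2].

## 2. One commutator estimate

We write $\|\cdot\|$ for the supremum norm, using the operator norm on matrices. Unless stated otherwise, $C$ and the constants in $\lesssim$ depend only on $d$.

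Fix a smooth radial $\psi$ with $\psi=1$ for $|\xi|\le1$ and $\psi=0$ for $|\xi|\ge2$. Put $P_k=\psi(2^{-k}D)$ for $k\in\mathbb Z$. Let $\Delta_0=P_0$ and $\Delta_j=P_j-P_{j-1}$ for $j\ge1$. The norms of $X=B^1_{\infty,1}$ and $Y=B^0_{\infty,1}$ are
$$\|f\|_X=\sum_{j\ge0}2^j\|\Delta_jf\|,\qquad\|f\|_Y=\sum_{j\ge0}\|\Delta_jf\|.$$

The only harmonic analysis we use is the scaling of convolution kernels. It gives Bernstein's inequalities: $\|\nabla^m\Delta_jf\|\lesssim2^{jm}\|\Delta_jf\|$ for $m=1,2$, and $2^j\|\Delta_jf\|\lesssim\|\nabla\Delta_jf\|$ for $j\ge1$. In particular, each $f\in X$ has a uniformly continuous gradient, and
$$\|f\|\le\|f\|_Y\le\|f\|_X,\qquad\|\nabla f\|\lesssim\|f\|_X.$$

We use the convention $\operatorname{div}(f\otimes g)=\sum_l\partial_l(f_lg)$. The symbol of $\mathbb P\operatorname{div}$ is homogeneous of degree one and smooth away from $0$. Hence $(P_k-P_{k-1})\mathbb P\operatorname{div}$ has the kernel
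$$G_k(y)=2^{k(d+1)}G(2^ky),$$
where $G$ is a tensor-valued Schwartz function. For bounded $f,g$ define
$$B(f,g)=\mathbb P\operatorname{div}(f\otimes g):=\sum_{k\in\mathbb Z}G_k*(f\otimes g).$$
The part $k>0$ converges in distributions. The part $k\le0$ converges uniformly, since $\|G_k\|_{L^1}=C2^k$. This gives (E) its meaning, in the sense of distributions, and it shows that
$$\|P_kB(f,g)\|\lesssim2^k\|f\|\,\|g\|\qquad(k\in\mathbb Z).\tag{1}$$

If $a$ is a constant vector and $g\in X_\sigma$, then
$$B(g,a)=0,\qquad B(a,g)=a\cdot\nabla g.\tag{2}$$
Indeed, $\operatorname{div}(g\otimes a)=0$. The field $\operatorname{div}(a\otimes g)=a\cdot\nabla g$ is divergence-free, so its series telescopes, and $P_k\nabla g\to0$ as $k\to-\infty$.

For $j\geq0$ define
$$R_j(f,g)=\Delta_jB(f,g)-f\cdot\nabla\Delta_jg,\qquad c_j(g)=\sum_{k\ge0}2^{-|j-k|}\,2^k\|\Delta_kg\|.$$

**Lemma 1.** *For $f,g\in X_\sigma$ and $j\ge0$,*
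$$\|R_j(f,g)\|+\|R_j(g,f)\|\lesssim\|g\|_X\sum_{|k-j|\le1}\|\Delta_kf\|+\min\big(\|f\|,\,2^{-j}\|f\|_X\big)\,c_j(g).$$

*Proof.* For $j=0$ the left side is $\lesssim\|f\|\|g\|$ by (1), and $\|g\|\le c_0(g)$.

Let $j\ge1$ and fix $x$. With $a=f(x)$ and $b=g(x)$, (2) gives $B(f-a,g-b)=B(f,g)-a\cdot\nabla g$. Apply $\Delta_j$ and evaluate at $x$:
$$R_j(f,g)(x)=\int G_j(y)\,\big[(f(x-y)-f(x))\otimes(g(x-y)-g(x))\big]\,dy.\tag{3}$$
By Taylor's formula for $P_jg$,
$$g(x-y)-g(x)=-y\cdot\nabla P_jg(x)+r(y),$$
where
$$|r(y)|\lesssim|y|^2\sum_{k\le j}4^k\|\Delta_kg\|+\sum_{k>j}\|\Delta_kg\|\le(1+|2^jy|^2)\,2^{-j}c_j(g).$$

Consider the linear term first. Each kernel $y_lG_j(y)$ has $L^1$ norm $O(1)$, and its Fourier transform vanishes outside $2^{j-1}<|\xi|<2^{j+1}$. So it annihilates the constant $f(x)$ and every $\Delta_kf$ with $|k-j|\ge2$. Since $\|\nabla P_jg\|\lesssim\|g\|_X$, the linear term contributes the first term of the bound.

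For the remainder $r$, use
$$|f(x-y)-f(x)|\lesssim(1+|2^jy|)\min\big(\|f\|,2^{-j}\|f\|_X\big),\qquad\int|G_j(y)|(1+|2^jy|)^3dy\lesssim2^j.$$
This gives the second term. The order of the two factors in (3) played no role, so the same bound holds for $R_j(g,f)$. ∎

Since $2^j\sum_{|k-j|\le1}\|\Delta_ku\|\lesssim c_j(u)$ and $\sum_jc_j(g)\le3\|g\|_X$, the lemma yields
$$2^j\|R_j(u,u)\|\lesssim\|u\|_X\,c_j(u),\tag{4}$$
$$\sum_j\big(\|R_j(f,g)\|+\|R_j(g,f)\|\big)\lesssim\|f\|_Y\|g\|_X.\tag{5}$$

## 3. Proof of Theorem A

To construct solutions we allow a viscosity $\nu\in[0,1]$:
$$\partial_tu+B(u,u)=\nu\Delta u,\qquad u\in C([0,T];X_\sigma).\tag{E$_\nu$}$$
A reader who takes existence from [PP], as [MY] does, may set all viscosities to zero. Propositions 2 and 3 then already refute [MY, Theorem 1].

For a solution $u$, put $\mathcal L=\partial_t+u\cdot\nabla-\nu\Delta$. Each $\Delta_ju$ is bounded, smooth in $x$ and $C^1$ in $t$, and it satisfies
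$$\mathcal L\Delta_ju=-R_j(u,u).\tag{6}$$
For functions $z$ of this kind, with $\|\mathcal Lz(t)\|$ continuous in $t$, the maximum principle gives
$$\|z(t)\|\le\|z(0)\|+\int_0^t\|\mathcal Lz\|\,ds.\tag{7}$$
To check (7), take a unit vector $e$, a number $\varepsilon>0$ and $\kappa>\sup|u|+d$. The function
$$e\cdot z-\int_0^t\|\mathcal Lz\|\,ds-\varepsilon\big(\kappa t+\sqrt{1+|x|^2}\big)$$
attains its maximum on $[0,T]\times\mathbb R^d$. Its image under $\mathcal L$ is negative, so the maximum is at $t=0$. Now let $\varepsilon\to0$.

### 3.1. High frequencies stay small

For an integer $N\ge0$ define
$$E_N(f)=\sum_{j\ge0}\theta_j2^j\|\Delta_jf\|,\qquad\theta_j=\min\big(1,2^{(j-N)/2}\big).$$
This is a norm, and $E_N(f)\le E_0(f)=\|f\|_X$. For each $f\in X$, dominated convergence gives $E_N(f)\to0$ as $N\to\infty$. Splitting the sum for $\|f\|_X$ at $j=N$ gives
$$\|f\|_X\le2^N\|f\|_Y+E_N(f).\tag{8}$$

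**Proposition 2.** *There is $C_0=C_0(d)$ such that every solution of (E$_\nu$) satisfies, for all $N\geq0$,*
$$E_N(u(t))\le E_N(u_0)\exp\Big(C_0\int_0^t\|u\|_X\,ds\Big).\tag{9}$$
*If $\|u_0\|_X\le R$, then $\|u(t)\|_X\le2R$ for $t\le1/(2C_0R)$.*

*Proof.* By (6), (7) and (4),
$$2^j\|\Delta_ju(t)\|\le2^j\|\Delta_ju_0\|+C\int_0^t\|u\|_X\,c_j(u)\,ds.$$
Since $\theta_j\le2^{|j-k|/2}\theta_k$, we have $\sum_j\theta_jc_j(u)\lesssim E_N(u)$. Multiplying by $\theta_j$ and summing gives
$$E_N(u(t))\le E_N(u_0)+C_0\int_0^t\|u\|_XE_N(u)\,ds.$$
Gronwall's lemma gives (9). For $N=0$, the same integral inequality gives $\|u(t)\|_X\le R/(1-C_0Rt)$ when $C_0Rt<1$. ∎

### 3.2. Stability

**Proposition 3.** *Let $u$ solve (E$_\nu$) and $v$ solve (E$_\mu$) on $[0,T]$, with $\|u(t)\|_X,\|v(t)\|_X\le A$. There is $\Lambda=\Lambda(A,T,d)$ such that, for all $N\ge0$,*
$$\sup_{t\le T}\|u(t)-v(t)\|_X\le\Lambda\Big[2^N\big(\|u_0-v_0\|_X+|\nu-\mu|^{1/2}\big)+E_N(u_0)\Big].\tag{10}$$

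*Proof.* Let $w=u-v$. Subtracting the two equations (6) gives
$$\mathcal L\Delta_jw=-R_j(w,u)-R_j(v,w)-w\cdot\nabla\Delta_jv+(\nu-\mu)\Delta\Delta_jv.$$
Apply (7), sum over $j\le n$, and use (5). The blocks $j>n$ contribute at most $2^{-n}A$ to $\|w\|_Y$. Thus
$$\|w(t)\|_Y\le\|w(0)\|_Y+CA\int_0^t\|w\|_Y\,ds+CAT\,2^n|\nu-\mu|+2^{-n}A.$$
Choose $2^n$ comparable to $|\nu-\mu|^{-1/2}$, or let $n\to\infty$ if $\nu=\mu$. Gronwall's lemma gives
$$\|w(t)\|_Y\le C(A,T,d)\big(\|w(0)\|_Y+|\nu-\mu|^{1/2}\big).$$
Applying (9) to $u$ and $v$ separately gives
$$E_N(w(t))\le e^{C_0AT}\big(E_N(u_0)+E_N(v_0)\big)\le e^{C_0AT}\big(2E_N(u_0)+\|w(0)\|_X\big).$$
Insert these two bounds in (8). ∎

### 3.3. Local well-posedness

Let $T=1/(2C_0R)$. By Proposition 2, inequality (10) applies with $A=2R$ to all solutions with data in $\mathcal B_R$.

*Uniqueness.* Take $\nu=\mu=0$ and $v_0=u_0$ in (10), and let $N\to\infty$.

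*Continuity.* Take $\nu=\mu=0$. Given $u_0$ and $\varepsilon>0$, choose $N$ with $E_N(u_0)<\varepsilon$. If $\|u_0-v_0\|_X<2^{-N}\varepsilon$, then $\sup_t\|u-v\|_X\le2\Lambda\varepsilon$.

*Existence.* By (5) and the definition of $R_j$, we have $\|B(f,g)\|_Y\lesssim\|f\|_X\|g\|_X$ on $X_\sigma$. The field $B(f,g)$ is divergence-free. The heat semigroup is a strongly continuous contraction semigroup on $X$. Bernstein's inequality and $\|\nabla e^{s\Delta}f\|\lesssim s^{-1/2}\|f\|$ give
$$\|e^{s\Delta}f\|_X\lesssim(1+s^{-1/2})\|f\|_Y.$$
So for $\nu>0$ the contraction principle solves
$$u^\nu(t)=e^{\nu t\Delta}u_0-\int_0^te^{\nu(t-s)\Delta}B(u^\nu,u^\nu)\,ds$$
in $C([0,\tau];X_\sigma)$, with $\tau$ depending only on $\nu$ and a bound for $\|u_0\|_X$. The bound $2R$ of Proposition 2 lets us continue $u^\nu$ to $[0,T]$.

By (10), for every $N$,
$$\limsup_{\nu,\mu\to0}\ \sup_{t\le T}\|u^\nu-u^\mu\|_X\le\Lambda E_N(u_0).$$
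Hence $u^\nu$ converges in $C([0,T];X_\sigma)$ as $\nu\to0$, and its limit solves (E).

This proves local well-posedness in every dimension, and so disproves [MY, Theorem 1].

### 3.4. All times in the plane

Let $d=2$ and let $T$ be arbitrary. It suffices to bound $\|u(t)\|_X$ for $t\le T$ in terms of $R$ and $T$, as long as the solution exists. The local solution then extends to $[0,T]$, and (10) applies there. We use the classical arguments of Serfati [S] and Vishik [V].

Let $\eta_t$ be the flow of $u$, and put $V(t)=\int_0^t\|\nabla u\|\,ds$. The maps $\eta_t^{\pm1}$ are $C^1$, preserve area, and are $e^{V(t)}$-Lipschitz. The curl of (E) is $\partial_t\omega+\operatorname{div}(u\omega)=0$. Testing it against $\phi\circ\eta_t^{-1}$ for $\phi\in C_c^1$ shows that $\omega(t)=\omega_0\circ\eta_t^{-1}$.

On each frequency annulus $u=\nabla^\perp\Delta^{-1}\omega$. Therefore
$$\|u-P_ku\|\lesssim2^{-k}\|\omega\|\quad(k\in\mathbb Z),\qquad\|u\|_X\lesssim\|u\|+\|\omega\|_Y.\tag{11}$$

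*The velocity.* By (1) and (11), for every $k\in\mathbb Z$,
$$\|u(t)\|\lesssim\|u_0\|+2^k\int_0^t\|u\|^2ds+2^{-k}\|\omega_0\|.$$
Optimizing in $k$ and squaring gives $\|u(t)\|^2\lesssim\|u_0\|^2+\|\omega_0\|\int_0^t\|u\|^2ds$. Hence $\|u(t)\|\lesssim Re^{CRt}$.

*The vorticity.* For $f=\Delta_k\omega_0$ we claim that
$$\|\Delta_j(f\circ\eta_t^{-1})\|\lesssim\min\big(1,e^{V(t)}2^{-|j-k|}\big)\|f\|.$$
The bound by $C\|f\|$ is clear, and it covers $j=k$. For $j>k$, use $\|\Delta_jh\|\lesssim2^{-j}\|\nabla h\|$ and the chain rule. For $j<k$, write $f=\operatorname{div}F$ with $F=\nabla\Delta^{-1}f$, so that $\|F\|\lesssim2^{-k}\|f\|$. If $H_j$ is the kernel of $\Delta_j$, then
$$\Delta_j(f\circ\eta_t^{-1})(x)=\int H_j(x-\eta_t(y))\operatorname{div}F(y)\,dy.$$
Integration by parts bounds this by $e^{V(t)}\|\nabla H_j\|_{L^1}\|F\|$. As $\|\nabla H_j\|_{L^1}\lesssim2^j$, the claim follows.

Summing over $j$ and $k$ gives
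$$\|\omega(t)\|_Y\lesssim(1+V(t))\|\omega_0\|_Y.\tag{12}$$
By (11), we now have $\|u(t)\|_X\lesssim Re^{CRt}+R\int_0^t\|u\|_X\,ds$. Gronwall's lemma completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

Suppose $S_t$ is uniformly continuous on the closed ball with centre $a$ and radius $2r$, contained in $\mathcal B_R$. Let
$$h_N(x)=2^{-N}\sin(2^Nx_1)\,e_2,\qquad a_N=a+rh_N,\qquad b_N=S_t(a_N).$$
The field $h_N$ is divergence-free, and its only nonzero block is $\Delta_Nh_N=h_N$. Thus $\|h_N\|_X=E_N(h_N)=1$, and
$$E_N(a_N)\ge r-E_N(a)\longrightarrow r.\tag{13}$$

By (2), equation (E) is Galilean invariant. So for constant vectors $c$ with $|c|\le r$,
$$S_t(a_N+c)=c+b_N(\cdot-tc).$$
Uniform continuity therefore implies that
$$\rho(y):=\sup_N\|b_N(\cdot-y)-b_N\|_X\longrightarrow0\qquad\text{as }y\to0.$$
By Theorem A, the $b_N$ are bounded in $X$, so $\rho$ is bounded. Let $\check\psi$ be the kernel of $P_0$. For $k\ge0$,
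$$E_N(b_N)\le\|b_N-P_kb_N\|_X+E_N(P_kb_N)\le\int|\check\psi(y)|\,\rho(2^{-k}y)\,dy+C2^{(k-N)/2}\|b_N\|_X.$$
Letting $N\to\infty$ and then $k\to\infty$ shows that $E_N(b_N)\to0$.

If $u$ solves (E), so does $s\mapsto-u(t-s)$. Applying (9) to these reversed solutions gives $E_N(a_N)\le C(R,T,d)\,E_N(b_N)\to0$. This contradicts (13). ∎

## 5. Proof of Theorem C

Part (a) follows the scheme of [BL1], also used in [MY]. We first produce a large deformation and then add an oscillation.

**Step 1: large deformation.** Put $L=4M^2$. Choose a nonzero $\zeta\in C_c^\infty((1,2))$ with $\zeta\ge0$, and set
$$\phi(x)=x_1x_2\,\zeta(|x|),\qquad\Omega_0=N^{-3/4}\sum_{k=1}^N\phi(2^k\cdot),\qquad I(f)=\int\frac{x_1x_2}{|x|^4}f(x)\,dx.$$
The summands have disjoint supports. By scaling,
$$\|\Omega_0\|_{H^1}=O(N^{-1/4}),\qquad I(\Omega_0)=N^{1/4}I(\phi),\qquad I(\phi)>0.$$

Let $u$, $\Omega$ and $\eta=(\eta^1,\eta^2)$ be the corresponding velocity, vorticity and flow. By uniqueness, $u$ is symmetric under reflection in each axis. So $\eta_t$ preserves each axis and each quadrant, and $\nabla u(t,0)$ is diagonal.

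The field $u(t)-K*\Omega(t)$ is bounded and harmonic, hence constant. Since $\Omega(t)$ vanishes near $0$, differentiating $K$ gives $\partial_1u_1(t,0)=I(\Omega(t))/\pi$. Therefore
$$\partial_1\eta^1_\tau(0)=\exp\Big(\frac1\pi\int_0^\tau I(\Omega(t))\,dt\Big).\tag{14}$$

Suppose $\|D\eta_t\|\le L$ for all $t\le\tau$. A $2\times2$ matrix of determinant one has the same norm as its inverse, so both $\eta_t$ and $\eta_t^{-1}$ are $L$-Lipschitz. As the axes are preserved, $|\eta_t(x)|\le L|x|$ and $|\eta^i_t(x)|\ge|x_i|/L$. Since $x_1x_2\Omega_0\ge0$ and the quadrants are preserved,
$$I(\Omega(t))=\int\frac{\eta^1_t\eta^2_t}{|\eta_t|^4}\,\Omega_0\,dx\ge L^{-6}N^{1/4}I(\phi).$$
For large $N$, (14) then gives $\partial_1\eta^1_\tau(0)>L$, a contradiction.

Fix $N$ so large that this argument applies and $\|\Omega_0\|_{H^1}<1/(2M)$. Then $\|D\eta_{t_0}\|>L$ for some $t_0\in(0,\tau]$.

**Step 2: oscillation.** Let $J(x)$ be the inverse transpose of $D\eta_{t_0}(x)$. Then $\|J\|>L$, so there are a unit vector $e$ and an open ball on which $|J(x)e|>L$. Take a smooth $\chi$ supported in that ball with $\|\chi\|_{L^2}=1/(2M)$. Put
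$$\beta_n=n^{-1}\chi\sin(n\,e\cdot x),\qquad\omega_0^n=\Omega_0+\beta_n.$$
Since $\|\beta_n\|_{H^1}\to\|\chi\|_{L^2}/\sqrt2$, we have $\|\omega^n_0\|_{H^1}<1/M$ for large $n$.

With constants depending on $\chi$, we have $\|\Delta_j\beta_n\|\lesssim\min(n^{-1},2^{-j})$ and $\|K*\beta_n\|\lesssim n^{-1}$. So $K*\beta_n\to0$ in $X$ by (11). By Theorem A, the corresponding velocities $u^n$ converge to $u$ in $C([0,\tau];X)$.

The gradient $\nabla u$ is bounded and uniformly continuous. Gronwall's lemma, applied to the flow equation and to its derivative, therefore shows that the matrices $J_n$ associated with $u^n$ converge uniformly to $J$. By the chain rule and preservation of area,
$$\|\nabla\omega^n(t_0)\|_{L^2}^2=\|J_n\nabla\omega_0^n\|_{L^2}^2=\big\|J\nabla\Omega_0+\chi\cos(n\,e\cdot x)\,Je\big\|_{L^2}^2+o(1).$$
By the Riemann–Lebesgue lemma, the right side converges to
$$\|J\nabla\Omega_0\|_{L^2}^2+\tfrac12\|\chi Je\|_{L^2}^2\ge\frac{L^2}{8M^2}=2M^2.$$

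Fix a large $n$ and take $\omega_0=\omega_0^n$. Both inequalities in (a) hold for $p=2$. The functions $\omega_0$ and $\omega(t_0)$ are $C^1$ with compact support, so their $W^{1,p}$ norms are continuous in $p$. This proves (a).

**Part (b).** Fix $p\in(2,\infty)$. Hölder's inequality and the scaling of the kernels give
$$\|\Delta_j\omega_0\|\lesssim2^{j(2/p-1)}\|\omega_0\|_{W^{1,p}},\qquad\|(P_k-P_{k-1})\nabla u\|\lesssim2^{2k/p}\|\omega\|_{L^p}.$$
Summing the first bound over $j\ge0$ gives $\|\omega_0\|_Y\le C_p\|\omega_0\|_{W^{1,p}}$. Summing the second over $k\le0$ gives $\|P_0\nabla u\|\le C_p\|\omega\|_{L^p}$. Also $\|\nabla u-P_0\nabla u\|\lesssim\|\omega\|_Y$.

By conservation of $\|\omega\|_{L^p}$ and (12),
$$V'(t)=\|\nabla u(t)\|\le C_p\|\omega_0\|_{W^{1,p}}\,(1+V(t)).$$
Integrate this and use $\|\omega(t)\|_{W^{1,p}}\le e^{V(t)}\|\omega_0\|_{W^{1,p}}$. ∎

## 6. Where the argument of [MY] fails

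The argument of [MY] assumes continuity of the solution map. For each large $M$ it produces data of bounded $W^{1,p}$ norm whose vorticity reaches size $M^{1/3}$. This is said to contradict the Kato–Ponce bound [KP].

However, the large-deformation result used there (Proposition 6) requires $p$ to be close to $2$ once $M$ is given, and the data also depend on $M$. The Kato–Ponce constant depends on both $p$ and the data, so there is no contradiction.

Theorem C shows that this gap cannot be closed. The inflation does occur as $p\downarrow2$, and it is impossible for any fixed $p>2$.
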